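\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Lipschitz and uniform $C^{1,\alpha}$ estimates for\\ two-phase problems with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sign-changing minima of $\int |\nabla v|^p+F(v)+fv$ for all $1<p<\infty$. If $f$ lies in the Lorentz space $L^{n,1}$, minima are locally Lipschitz for every bounded Borel potential $F$, and of class $C^1$ for every continuous one. This answers a question of Leit\~ao, de Queiroz and Teixeira, under the optimal Lorentz condition on the source. If $F\in C^{0,\gamma}$, we prove the sharp $C^{1,\alpha}$ estimate with a constant independent of $\gamma\in[0,1]$. For $F\in C^1$ and $f\in L^q$, $q>n$, a Lipschitz bound that depends on $F$ only through its oscillation holds for all bounded weak solutions of the Euler--Lagrange equation.

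\medskip
\noindent{\sc keywords}: two-phase free boundary problems, $p$-Laplacian, gradient estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, $1<p<\infty$, $f\in L^n_{\rm loc}(\Omega)$, and let $F\colon\R\to\R$ be a locally bounded Borel function. This article concerns interior gradient estimates for the functional
\begin{equation}\label{J}
\mathcal J(v,B):=\int_B\big(|\nabla v|^p+F(v)+f(X)\,v\big)\,dX .
\end{equation}
By a \emph{local minimizer} we mean a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ such that $\mathcal J(u,B)\le\mathcal J(v,B)$ for every ball $B\Subset\Omega$ and every bounded $v\in u+W^{1,p}_0(B)$. No sign condition is imposed. The model potentials are, for $0\le\lambda_-<\lambda_+$,
\[
F_\gamma(v)=\lambda_+(v^+)^\gamma+\lambda_-(v^-)^\gamma\quad(0<\gamma\le1),\qquad
F_0(v)=\lambda_+\chi_{\{v>0\}}+\lambda_-\chi_{\{v\le0\}} .
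\]
They join the obstacle problem, $\gamma=1$, to the problem of jets and cavities, $\gamma=0$.

\medskip

For $p=2$ and $0<\gamma<1$, optimal regularity goes back to Phillips \cite{Ph} and Giaquinta and Giusti \cite{GG}. Leit\~ao, de Queiroz and Teixeira \cite{LQT} treated $p\ge2$. For $0<\gamma\le 1$ and $f\in L^q$, $q>n$, they proved $C^{1,\alpha}$ estimates with
\begin{equation}\label{old}
\alpha=\min\Big\{\alpha_p^-,\ \frac{\gamma}{p-\gamma},\ \frac{q-n}{(p-1)q}\Big\}.
\end{equation}
Here $\alpha_p$ is the optimal H\"older exponent for gradients of $p$-harmonic functions, see \eqref{pharm}, and $\alpha_p^-$ stands for any smaller number. Their constant blows up as $\gamma\to0$. For $\gamma=0$ they obtained a Log-Lipschitz modulus of continuity, and asked whether there are Lipschitz minimizers when $q>n$. Recently Alamri and Urbano \cite{AU} considered all $p>1$, with $f=0$ and $0<\gamma<p$. They proved $C^{1,\alpha}$ regularity for some $\alpha>0$, and growth of order $1+\min\{\alpha_p^-,\gamma/(p-\gamma)\}$ at critical free boundary points. Their constants also depend on $\gamma$.

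\medskip

In the limiting case $\gamma=0$ with $p=2$, Lipschitz estimates follow from the monotonicity formulae of \cite{ACF} when $f=0$ and of \cite{CJK} when $f$ is bounded. Power-like errors in the minimality condition are allowed in \cite{DT}. For $p\ne2$, Dipierro and Karakhanyan \cite{DK} proved that minimizers are Lipschitz when $f=0$. Following the strategy of De Silva and Savin \cite{DS}, Ferrari and Lederman \cite{FL} recently proved the same for viscosity solutions with $f\in L^\infty$. All these results concern a single interface.

\medskip

Our first theorem covers the whole range $0\le\gamma\le1$, $1<p<\infty$ with one estimate. For some $\gamma,\mu\in[0,1]$ we assume
\begin{align}
|F(a)-F(b)|&\le\Lambda|a-b|^\gamma &&\text{for all } a\ne b,\label{HF}\\
\|f\|_{L^{n,1}(B_r)}&\le Kr^\mu &&\text{for all balls } B_r\subset\Omega.\label{Hf}
\end{align}
The potential $F_\gamma$ satisfies \eqref{HF} with $\Lambda=\lambda_++\lambda_-$. If $f\in L^q(\Omega)$, $n<q\le\infty$, then \eqref{Hf} holds with $\mu=1-n/q$ and $K=C(n)\mu^{-1}\|f\|_{L^q}$.

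\begin{theorem}[Uniform $C^{1,\alpha}$ estimates]\label{T1}
Fix $0<\beta<\alpha_p$. Let $u$ be a local minimizer of \eqref{J}, assume \eqref{HF} and \eqref{Hf}, and set
\begin{equation}\label{alpha}
\alpha:=\min\Big\{\beta,\ \frac{\gamma}{p-\gamma},\ \frac{\mu}{p-1},\ \gamma,\ \mu\Big\}.
\end{equation}
Then, for every ball $B_R\Subset\Omega$,
\begin{multline}\label{E1}
\|\nabla u\|_{L^\infty(B_{R/2})}+R^\alpha[\nabla u]_{C^{0,\alpha}(B_{R/2})}\\
\le C\bigg[\Big(\fint_{B_R}|\nabla u|^p\Big)^{\frac1p}+(\Lambda R^\gamma)^{\frac1{p-\gamma}}+(KR^\mu)^{\frac1{p-1}}\bigg],
\end{multline}
where the seminorm is omitted if $\alpha=0$. The constant $C$ depends only on $n$, $p$ and $\beta$. In particular it is independent of $\gamma$ and $\mu$.
\end{theorem}

For $p\ge2$ the last two entries of \eqref{alpha} are redundant. We then recover the exponent \eqref{old}, now with a constant that stays bounded down to and including $\gamma=0$. For $p<2$ the exponent appears to be new as well. Direct comparison with $p$-harmonic functions gives only $\gamma/(2-\gamma)$ at noncritical points, which is smaller than both $\gamma$ and $\gamma/(p-\gamma)$ when $0<\gamma<1$.

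\medskip

At the endpoint, no modulus of continuity of $F$ plays any role. For a ball $B\Subset\Omega$ put
\[
I(B):=\big[\operatorname{ess\,inf}_Bu,\ \operatorname{ess\,sup}_Bu\big],\qquad \kappa(B):=\osc_{I(B)}F .
\]

\begin{theorem}[Lipschitz and $C^1$ regularity]\label{T2}
Let $F$ be a locally bounded Borel function, $f\in L^{n,1}_{\rm loc}(\Omega)$, and $u$ a local minimizer of \eqref{J}. Then, for every ball $B_R\Subset\Omega$,
\begin{equation}\label{E2}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C(n,p)\bigg[\Big(\fint_{B_R}|\nabla u|^p\Big)^{\frac1p}+\kappa(B_R)^{\frac1p}+\|f\|_{L^{n,1}(B_R)}^{\frac1{p-1}}\bigg].
\end{equation}
If $F$ is continuous, then $u\in C^1(\Omega)$.
\end{theorem}

Since $L^q\subset L^{n,1}$ locally for $q>n$, the choice $F=F_0$ answers the question in \cite{LQT}, and does so for every minimizer. The space $L^{n,1}$ cannot be replaced by $L^{n,b}$ for any $b>1$. For $F=0$, Theorem \ref{T2} is the scalar case of the nonlinear Stein theorem of Kuusi and Mingione \cite{KM}. Non-differentiable functionals were treated in \cite{BKM} under Dini-type assumptions.

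\medskip

For a differentiable potential, the Lipschitz bound does not even require minimality.

\begin{theorem}[Gradient bounds for solutions]\label{T3}
Let $F\in C^1(\R)$ and $f\in L^q(\Omega)$, $q>n$. Let $u\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ be a weak solution of $p\,\Delta_pu=F'(u)+f$. Then, for every ball $B_R\Subset\Omega$,
\begin{equation}\label{E3}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C(n,p,q)\bigg[\Big(\fint_{B_R}|\nabla u|^p\Big)^{\frac1p}+\kappa(B_R)^{\frac1p}+\big(R^{1-\frac nq}\|f\|_{L^q(B_R)}\big)^{\frac1{p-1}}\bigg].
\end{equation}
\end{theorem}

This applies to the two-phase singular perturbation problem $\Delta_pu=\eps^{-1}b(u/\eps)+f$, where $b\ge0$ is continuous and supported in $[0,1]$. Indeed $\kappa\le p\int b$. Since $u\,b(u/\eps)\ge0$, testing with $u\eta^p$, for a cutoff $\eta$, bounds $\int|\nabla u|^p\eta^p$ in terms of $\|u\|_{L^\infty}$ and $\|f\|_{L^1}$. So uniformly bounded solutions are locally Lipschitz, uniformly in $\eps$. For $p=2$ and bounded $f$ this is due to \cite{Ca,CJK}. For the $p$-Laplacian, Karakhanyan \cite{Ka} proved that the limits are Lipschitz, assuming an a priori BMO bound on the gradients. Uniformly elliptic fully nonlinear operators were recently treated in \cite{NST}.

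\medskip

One would like to delete $\beta$ from \eqref{alpha}. For $p>2$, Theorem \ref{T1} allows this as soon as $\alpha_p>1/(p-1)$. By \cite{MWZ2}, that inequality is equivalent to the $C^{p'}$ regularity conjecture for the $p$-Poisson equation. The conjecture is known for $n=2$ \cite{ATU}, and recent preprints prove it for $p$ near $2$ \cite{LL} and for large $p$ \cite{MWZ1}. We do not settle it in general. We do show that \eqref{E1} cannot hold with an exponent above $\alpha_p$, and that the other four entries of \eqref{alpha} are optimal.

\medskip

The main idea behind Theorems \ref{T1} and \ref{T2} is to measure the distance from $\nabla u$ to the slope field of a family of one-dimensional solutions, rather than to a constant vector. That such fields calibrate the energy is classical, see for instance \cite{AAC}. We use the calibration to make the error caused by $F$ proportional to the excess itself, so that it does not accumulate over the scales. The alternative between degenerate and nondegenerate scales follows a familiar pattern \cite{DB,DS,ATU}, and the Lorentz norm enters as in \cite{KM}. Theorem \ref{T3} rests on the auxiliary function of Modica \cite{Mo,CGS}.

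\medskip

The paper is arranged as follows. Section \ref{S2} collects known tools. Section \ref{S3} contains the calibration and the decay of the excess. Theorems \ref{T2}, \ref{T1} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively. Section \ref{S7} gives the examples that show optimality.

\section{Preliminaries and auxiliary tools}\label{S2}

Unless otherwise stated, constants depend only on $n$ and $p$. We write $A\simeq B$ if $C^{-1}A\le B\le CA$.

If $u$ is a local minimizer, $B_R(X_0)\Subset\Omega$ and $M>0$, then
\begin{equation}\label{scale}
\tilde u(Y)=\frac{u(X_0+RY)}{MR}
\end{equation}
is a local minimizer near $\overline B_1$, for $\tilde F(\tau)=M^{-p}F(MR\tau)$ and $\tilde f(Y)=RM^{1-p}f(X_0+RY)$. On corresponding balls, $\kappa$ is multiplied by $M^{-p}$ and the $L^{n,1}$ norm of the source by $M^{1-p}$. Hence
\[
\mathfrak m(B):=\kappa(B)^{1/p}+\|f\|_{L^{n,1}(B)}^{1/(p-1)}
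\]
scales like the gradient. It is also monotone in $B$. The constants in \eqref{HF} and \eqref{Hf} become $\Lambda R^\gamma M^{\gamma-p}$ and $KR^\mu M^{1-p}$.

For $\eta,\zeta\in\R^n$ define
\[
D(\eta,\zeta):=|\eta|^p+(p-1)|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot\eta .
\]
This is the remainder in the first order Taylor expansion of $|\cdot|^p$ at $\zeta$. It is homogeneous of degree $p$ in $(\eta,\zeta)$. With $V(\eta)=|\eta|^{(p-2)/2}\eta$, it is well known (see \cite{DE}) that
\begin{equation}\label{D}
D(\eta,\zeta)\simeq(|\eta|+|\zeta|)^{p-2}|\eta-\zeta|^2\simeq|V(\eta)-V(\zeta)|^2 .
\end{equation}
In particular,
\begin{equation}\label{tri}
D(\eta,\zeta)\le C\big(D(\eta,\omega)+D(\omega,\zeta)\big).
\end{equation}
If $1/4\le|\zeta|\le8$, then $D(\eta,\zeta)\simeq|\eta-\zeta|^2$ for $|\eta-\zeta|\le1$, and $D(\eta,\zeta)\simeq|\eta-\zeta|^p$ otherwise. Put $t:=\min\{p,2\}$. For vector fields $g,\zeta$ with $1/4\le|\zeta|\le8$, H\"older's inequality then gives
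\begin{equation}\label{Lt}
\fint_BD(g,\zeta)\le E^2\le1\quad\Longrightarrow\quad\Big(\fint_B|g-\zeta|^t\Big)^{1/t}\le CE .
\end{equation}

Let $h\in U+W^{1,p}_0(B)$ be the $p$-harmonic replacement of $U\in W^{1,p}(B)$. Testing its equation with $U-h$, we find, for every constant $\xi\in\R^n$,
\begin{equation}\label{pyth}
\int_BD(\nabla U,\nabla h)=\int_B\big(|\nabla U|^p-|\nabla h|^p\big)=\int_BD(\nabla U,\xi)-\int_BD(\nabla h,\xi).
\end{equation}

We define $\alpha_p$ as the supremum of the $\sigma\in(0,1)$ for which there is $C_\sigma$ such that
\begin{equation}\label{pharm}
\|\nabla h\|_{C^{0,\sigma}(B_{1/2})}\le C_\sigma\|\nabla h\|_{L^p(B_1)}\quad\text{for all $p$-harmonic } h\in W^{1,p}(B_1).
\end{equation}
It depends only on $n$ and $p$, and it is positive by \cite{DB,To}. Near a nonzero slope the estimate improves.

\begin{lemma}\label{flat}
There is $\eps_0>0$ with the following property. If $h$ is $p$-harmonic in $B_1$, $1/2\le|\xi|\le2$ and $\fint_{B_1}D(\nabla h,\xi)\le E^2\le\eps_0^2$, then
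\[
|\nabla h(0)-\xi|\le CE,\qquad|\nabla h(X)-\nabla h(0)|\le CE|X|\quad\text{in }B_{1/8}.
\]
\end{lemma}

\begin{proof}
We have $\|\nabla h\|_{L^p(B_1)}\le C$, so $\nabla h$ is bounded in $C^{0,\sigma}(B_{1/2})$ for $\sigma=\alpha_p/2$. By \eqref{Lt}, $\|\nabla h-\xi\|_{L^1(B_1)}\le CE$. For $\eps_0$ small these two bounds force $|\nabla h-\xi|\le1/4$ in $B_{1/2}$, so $h$ is smooth there. Let $z=h-\xi\cdot X-c$, with $c$ chosen so that $z$ has mean zero in $B_{1/2}$. Then
\[
\Delta z+(p-2)\,\nu_i\nu_j\,\partial_{ij}z=0\ \text{ in }B_{1/2},\qquad\nu=\nabla h/|\nabla h| .
\]
This equation is uniformly elliptic, with coefficients bounded in $C^{0,\sigma}$. The Schauder estimate and the local maximum principle \cite[Theorems 6.2 and 9.20]{GT}, followed by Poincar\'e's inequality, give $\|z\|_{C^2(B_{1/8})}\le C\|z\|_{L^1(B_{1/2})}\le CE$.
\end{proof}

We turn to the source. Recall that $\|f\|_{L^{n,1}(B)}=\int_0^{|B|}f^*(\tau)\,\tau^{1/n-1}d\tau$, where $f^*$ is the decreasing rearrangement of $|f|\chi_B$. Fix $s\in(1,n)$ with $1/s<1/n+1-1/t$, which is possible since $t>1$. Set
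\[
\varphi(r):=r\Big(\fint_{B_r}|f|^s\Big)^{1/s}.
\]
Since $W^{1,t}_0(B_1)\subset L^{s/(s-1)}(B_1)$, we have
\begin{equation}\label{sob}
\fint_{B_1}|fz|\le C\varphi(1)\|\nabla z\|_{L^t(B_1)}\qquad\text{for }z\in W^{1,t}_0(B_1).
\end{equation}

\begin{lemma}\label{lor}
$\sum_{j\ge0}\varphi(2^{-j}R)\le C\|f\|_{L^{n,1}(B_R)}$.
\end{lemma}

\begin{proof}
Let $f^*$ refer to $B_R$, and let $r_j=2^{-j}R$. The embedding $L^{s,1}\subset L^s$ gives
\[
\varphi(r_j)\le Cr_j^{1-n/s}\int_0^{|B_{r_j}|}f^*(\tau)\,\tau^{1/s-1}d\tau .
\]
Since $s<n$, the sum of $r_j^{1-n/s}$ over the $j$ with $|B_{r_j}|\ge\tau$ is at most $C\tau^{1/n-1/s}$. Summing in $j$ proves the claim.
\end{proof}

Finally we record two classical facts, see \cite[Lemma 6.1 and Chapter 7]{Gi}.

\begin{lemma}\label{absorb}
Let $r_0\le3/4$ and let $L\ge0$ be bounded on $[r_0,1]$. If $L(a)\le\frac12L(b)+A(b-a)^{-m}$ for all $r_0\le a<b\le1$, then $L(r_0)\le C(m)A$.
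\end{lemma}

\begin{lemma}[De Giorgi]\label{DG}
Let $0\le z\in W^{1,2}(B_r)$ and $g\in L^q(B_r)$, $q>n$. Suppose that, for all $k>0$ and $\eta\in C_c^\infty(B_r)$,
\[
\int_{\{z>k\}}\eta^2|\nabla z|^2\le A\int_{\{z>k\}}\big((z-k)^2|\nabla\eta|^2+g^2\eta^2\big).
\]
Then $\sup_{B_{r/2}}z\le C(n,q,A)\big[(\fint_{B_r}z^2)^{1/2}+r^{1-n/q}\|g\|_{L^q(B_r)}\big]$.
\end{lemma}

\section{Calibration and decay of the excess}\label{S3}

We shall use the chain rule $\nabla G(v)=G'(v)\nabla v$ for Lipschitz $G$ and $v\in W^{1,p}$. It holds for any Borel representative of $G'$, because $\nabla v=0$ a.e.\ on the preimage of a null set.

\begin{lemma}[Calibration]\label{cal}
Suppose $F\ge0$ on a compact interval $I$. Given $c\ge0$ and a unit vector $e$, let
\[
Z(\tau):=\Big(c+\frac{F(\tau)}{p-1}\Big)^{1/p}e,\qquad\tau\in I .
\]
For $v\in W^{1,p}(B)$ with values in $I$, the difference
\[
\int_B\big(|\nabla v|^p+F(v)\big)-\int_BD\big(\nabla v,Z(v)\big)
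\]
depends on $v$ only through its trace on $\partial B$.
\end{lemma}

\begin{proof}
Let $G$ be a primitive of $p|Z|^{p-1}$. Since $(p-1)|Z|^p=(p-1)c+F$,
\[
D\big(\nabla v,Z(v)\big)=|\nabla v|^p+F(v)+(p-1)c-\dv\big(G(v)\,e\big).
\]
Integrate over $B$.
\end{proof}

For the rest of this section $u$ is a local minimizer near $\overline B_1$, $I=I(B_1)$ and $\kappa=\kappa(B_1)$. We subtract a constant from $F$ so that $0\le F\le\kappa$ on $I$. For $\xi\ne0$ and $0<r\le1$ define
\[
k_\xi(\tau):=\Big(1+\frac{F(\tau)}{(p-1)|\xi|^p}\Big)^{1/p},\qquad
E(\xi,r):=\Big(\fint_{B_r}D\big(\nabla u,k_\xi(u)\xi\big)\Big)^{1/2}.
\]
Thus $k_\xi\xi$ is the field $Z$ of Lemma \ref{cal} with $c=|\xi|^p$ and $e=\xi/|\xi|$. For $\kappa\le1$, $|\xi|,|\xi'|\in[1/4,4]$ and $\tau,\tau'\in I$, the definition gives
\begin{equation}\label{k}
\begin{gathered}
1\le k_\xi(\tau)^p\le1+C\kappa,\qquad|k_\xi(\tau)-k_{\xi'}(\tau)|\le C\kappa|\xi-\xi'|,\\
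|k_\xi(\tau)-k_\xi(\tau')|\le C|F(\tau)-F(\tau')| .
\end{gathered}
\end{equation}
The next lemma is the main step. Its conclusion contains no error term coming from $F$.

\begin{lemma}[Decay of the excess]\label{decay}
Given $\beta\in(0,1)$, there are constants $\eps_1,C_1>0$ and $\theta\in\{2^{-j}:j\ge3\}$, depending only on $n,p,\beta$, with the following property. If $\kappa\le\eps_1$, $1/2\le|\xi|\le2$ and $E(\xi,r)\le\eps_1$, then there is $\xi'\neq0$ such that
\[
|\xi'-\xi|\le C_1E(\xi,r),\qquad E(\xi',\theta r)\le\tfrac12\theta^\beta E(\xi,r)+C_1\varphi(r).
\]
\end{lemma}

\begin{proof}
We rescale by \eqref{scale} with $M=1$ and assume $r=1$. This leaves the function $k_\xi(u)$ and the bounds $0\le F\le\kappa$ unchanged. Write $E=E(\xi,1)$ and $\varphi=\varphi(1)$, and take $\eps_1$ so small that $k_\xi\le2$.

Let $\Theta$ be a primitive of $1/k_\xi$ on $I$. It is increasing and bi-Lipschitz. Set $U=\Theta(u)$ and let $h$ be the $p$-harmonic replacement of $U$ in $B_1$. By the maximum principle $h$ takes values in $\Theta(I)$, so $v=\Theta^{-1}(h)$ is well defined and takes values in $I$. Since $|v-u|\le2|h-U|$, we have $v-u\in W^{1,p}_0(B_1)$. The chain rule and the homogeneity of $D$ give
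\[
D\big(\nabla u,k_\xi(u)\xi\big)=k_\xi(u)^pD(\nabla U,\xi),\qquad
D\big(\nabla v,k_\xi(v)\xi\big)=k_\xi(v)^pD(\nabla h,\xi).
\]
Together with \eqref{pyth}, the first identity shows that
\begin{equation}\label{hE}
\fint_{B_1}D(\nabla h,\xi)\le\fint_{B_1}D(\nabla U,\xi)\le E^2 .
\end{equation}
Hence $\|\nabla(U-h)\|_{L^t(B_1)}\le CE$ by \eqref{Lt}, and $\fint_{B_1}|f||v-u|\le C\varphi E$ by \eqref{sob}. The minimality of $u$, Lemma \ref{cal} and \eqref{k} now yield
\[
\fint_{B_1}D(\nabla U,\xi)\le E^2\le(1+C\kappa)\fint_{B_1}D(\nabla h,\xi)+C\varphi E .
\]
Using \eqref{pyth} and \eqref{hE}, we arrive at
\begin{equation}\label{comp}
\fint_{B_1}D(\nabla U,\nabla h)\le C\kappa E^2+C\varphi E .
\end{equation}

Put $\xi'=\nabla h(0)$. By \eqref{hE} and Lemma \ref{flat}, $|\xi'-\xi|\le CE$ and $|\nabla h-\xi'|\le C\theta E$ in $B_\theta$. For $\eps_1$ small, $|\xi'|$ and $|\nabla h|$ lie in $[1/4,4]$ there. Write $k=k_\xi(u)$ and $k'=k_{\xi'}(u)$, so that $\nabla u=k\nabla U$. By \eqref{tri} and \eqref{k}, a.e.\ in $B_\theta$,
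\begin{align*}
D(\nabla u,k'\xi')&\le C\big[D(k\nabla U,k\nabla h)+D(k\nabla h,k\xi')+D(k\xi',k'\xi')\big]\\
&\le C\big[D(\nabla U,\nabla h)+\theta^2E^2+\kappa^2E^2\big].
\end{align*}
Averaging over $B_\theta$ and inserting \eqref{comp}, we obtain
\[
E(\xi',\theta)^2\le C\theta^2E^2+C\theta^{-n}\kappa E^2+C\theta^{-n}\varphi E .
\]
Choose first $\theta$ and then $\eps_1$ so that each of the first two terms is at most $\theta^{2\beta}E^2/12$. By Young's inequality the third is at most $\theta^{2\beta}E^2/12+C_1^2\varphi^2$. Taking square roots finishes the proof.
\end{proof}

For a unit vector $e$ we set
\[
\mathfrak d(u,e):=\Big(\fint_{B_1}D(\nabla u,e)\Big)^{1/2}+\kappa(B_1)+\|f\|_{L^{n,1}(B_1)} .
\]

\begin{proposition}[Regularity near a nonzero slope]\label{eps}
Given $\beta\in(0,1)$, there are $\delta_0,C>0$, depending only on $n,p,\beta$, such that the following hold whenever $\mathfrak d(u,e)\le\delta_0$.
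\begin{enumerate}
\item[(a)] $\|\nabla u-e\|_{L^\infty(B_{1/2})}\le C\,\mathfrak d(u,e)$.
\item[(b)] If also $0\le\alpha\le\beta$ and $\kappa(B_r)+\|f\|_{L^{n,1}(B_r)}\le r^\alpha$ for $0<r\le1$, then there is $\zeta\in\R^n$, $|\zeta|\le C$, such that $\fint_{B_r}|\nabla u-\zeta|\le Cr^\alpha$ for $0<r\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mathfrak d=\mathfrak d(u,e)$ and $\xi_0=e$. By \eqref{tri} and \eqref{k}, $E(\xi_0,1)\le C\mathfrak d$. As long as its hypotheses hold, Lemma \ref{decay} produces vectors $\xi_j$ such that the numbers $E_j:=E(\xi_j,\theta^j)$ satisfy
\begin{equation}\label{rec}
E_{j+1}\le\tfrac12\theta^\beta E_j+C_1\varphi(\theta^j),\qquad|\xi_{j+1}-\xi_j|\le C_1E_j .
\end{equation}
Suppose $\xi_0,\dots,\xi_N$ have been defined. Summing \eqref{rec} and using Lemma \ref{lor}, we get
\begin{equation}\label{sum}
\sum_{i=j}^NE_i\le2E_j+C\|f\|_{L^{n,1}(B_{\theta^j})},\qquad0\le j\le N .
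\end{equation}
The case $j=0$ gives $E_N+|\xi_N-e|\le C\mathfrak d$. So for $\delta_0$ small the hypotheses of Lemma \ref{decay} persist, and the construction never stops. By \eqref{Lt} and \eqref{k},
\[
\fint_{B_{\theta^j}}|\nabla u-e|\le C\big(E_j+\kappa+|\xi_j-e|\big)\le C\mathfrak d\qquad\text{for all }j .
\]
After decreasing $\delta_0$, the same argument applies in each ball $B_{1/2}(X)$ with $X\in B_{1/2}$. Indeed, rescaling this ball to $B_1$ with $M=1$ multiplies $\mathfrak d$ by at most $2^{n/2}$. Lebesgue's differentiation theorem gives (a).

Under the assumptions of (b) we have $\varphi(\theta^j)\le C\theta^{j\alpha}$. By \eqref{rec}, the numbers $a_j=\theta^{-j\alpha}E_j$ satisfy $a_{j+1}\le a_j/2+C/\theta$. Thus $E_j\le C\theta^{j\alpha}$. By \eqref{sum}, the vectors $\xi_j$ converge to some $\xi_\infty$, and
\[
|\xi_j-\xi_\infty|\le C\theta^{j\alpha}.
\]
Because we used \eqref{sum} instead of summing the series $\sum\theta^{i\alpha}$, the constant does not depend on $\alpha$. By (a), $u$ is continuous near $0$, so $u(0)\in I(B_r)$ for all $r$. Set $\zeta=k_{\xi_\infty}(u(0))\,\xi_\infty$. Then \eqref{Lt} and \eqref{k} give
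\[
\fint_{B_{\theta^j}}|\nabla u-\zeta|\le C\big(E_j+|\xi_j-\xi_\infty|+\kappa(B_{\theta^j})\big)\le C\theta^{j\alpha}.
\]
Passing to intermediate radii costs at most a factor $\theta^{-n-1}$.
\end{proof}

\section{Lipschitz estimates}\label{S4}

We next show that at each scale either the energy decays or Proposition \ref{eps} applies.

\begin{lemma}[The alternative]\label{alt}
Let $0<\beta<\alpha_p$ and $\delta>0$. There are $\rho\in(0,1/2]$ and $\eps>0$, depending only on $n,p,\beta,\delta$, and $C_2=C_2(n,p,\beta)$, with the following property. Let $u$ be a local minimizer near $\overline B_1$ with $\fint_{B_1}|\nabla u|^p\le1$ and $\mathfrak m(B_1)\le\eps$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\big(\fint_{B_\rho}|\nabla u|^p\big)^{1/p}\le\rho^\beta$;
\item[(ii)] there is $\xi$ with $\rho^\beta/2\le|\xi|\le C_2$ such that $\hat u(Y)=u(\rho Y)/(\rho|\xi|)$ satisfies $\mathfrak d(\hat u,\xi/|\xi|)\le\delta$.
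\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the $p$-harmonic replacement of $u$ in $B_1$. It takes values in $I(B_1)$, and $\fint_{B_1}|\nabla h|^p\le1$. By \eqref{pyth}, minimality, \eqref{sob} and Lemma \ref{lor},
\[
\fint_{B_1}D(\nabla u,\nabla h)\le\kappa(B_1)+\fint_{B_1}|f||h-u|\le\eps^p+C\eps^{p-1}.
\]
By \eqref{D}, and H\"older's inequality when $p<2$, it follows for $\eps\le1$ that
\[
\fint_{B_1}|\nabla u-\nabla h|^p\le C\eps^{(p-1)t/2}.
\]
Let $\sigma=(\beta+\alpha_p)/2$ and $\xi=\nabla h(0)$. If $\eps$ is small in terms of $\rho$, then \eqref{pharm} gives
\[
|\xi|\le C_2,\qquad\Big(\fint_{B_\rho}|\nabla u-\xi|^p\Big)^{1/p}\le C_2\rho^\sigma .
\]
We require $\omega:=2C_2\rho^{\sigma-\beta}\le1$. If (i) fails, then $|\xi|\ge\rho^\beta/2$. With $e=\xi/|\xi|$ we thus have $(\fint_{B_1}|\nabla\hat u-e|^p)^{1/p}\le\omega$. Since $D(\eta,e)\le C(|\eta-e|^t+|\eta-e|^p)$, we conclude that
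\[
\mathfrak d(\hat u,e)\le C\omega^{t/2}+(2\eps\rho^{-\beta})^p+(2\eps\rho^{-\beta})^{p-1}.
\]
This is at most $\delta$ if we choose first $\rho$ and then $\eps$ small.
\end{proof}

\noindent\textit{Proof of Theorem \ref{T2}.}
Take $\beta=\alpha_p/2$ and the corresponding $\delta_0$ from Proposition \ref{eps}. Let $\rho,\eps$ be given by Lemma \ref{alt} for $\delta=\delta_0$. Let $X_0\in B_{R/2}$ be a Lebesgue point of $\nabla u$. We rescale $B=B_{R/2}(X_0)$ to $B_1$ by \eqref{scale}, with any
\[
M>\Big(\fint_B|\nabla u|^p\Big)^{1/p}+\eps^{-1}\mathfrak m(B),
\]
and keep the name $u$. Apply Lemma \ref{alt} successively to $u(\rho^jY)/\rho^j$, $j=0,1,\dots$, for as long as (i) occurs. This is legitimate, because (i) and the monotonicity of $\mathfrak m$ give the hypotheses at the next step.

If (i) always occurs, then $\fint_{B_{\rho^j}}|\nabla u|^p\le1$ for all $j$, and so $|\nabla u(0)|\le1$. Otherwise (ii) occurs at some step, and Proposition \ref{eps}(a) gives $|\nabla u|\le C$ a.e.\ near $0$. In the original variables, $|\nabla u(X_0)|\le CM$ in both cases. This proves \eqref{E2}.

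Now let $F$ be continuous. It suffices to show that at every $X_0\in\Omega$ the essential oscillation of $\nabla u$ on $B_r=B_r(X_0)$ tends to zero with $r$. Since $u$ is continuous, $\mathfrak m(B_r)\to0$. Set $A(r)=(\fint_{B_r}|\nabla u|^p)^{1/p}$, and let $L$ be a bound for $|\nabla u|$ near $X_0$. If $\liminf_{r\to0}A(r)=0$, the claim follows from \eqref{E2}.

Otherwise, fix any $\delta\in(0,\delta_0]$ and take the corresponding $\rho,\eps$. For all small $r$ we have $\mathfrak m(B_r)\le\eps A(r)$, so Lemma \ref{alt} applies in $B_r$ after rescaling with $M=A(r)$. Case (i) reads $A(\rho r)\le\rho^\beta A(r)$, and it cannot hold for all small $r$. Hence (ii) holds for some small $r$. By Proposition \ref{eps}(a), $\nabla u$ is then within $C\delta L$ of a constant vector in a neighborhood of $X_0$, with $C$ independent of $\delta$. As $\delta$ is arbitrary, the claim follows. \qed

\section{Sharp $C^{1,\alpha}$ estimates, uniformly in $\gamma$}\label{S5}

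\noindent\textit{Proof of Theorem \ref{T1}.}
Denote the square bracket in \eqref{E1} by $\mathcal M(B_R)$. It scales like the gradient under \eqref{scale}, and there is nothing to prove if it vanishes. So we may assume $R=1$ and $\mathcal M(B_1)=1$. In particular $\Lambda,K\le1$.

\medskip
\noindent\emph{Step 1: the gradient bound.}
By Theorem \ref{T2}, $L(r):=\|\nabla u\|_{L^\infty(B_r)}$ is finite for $r\le1$. Let $3/4\le a<b\le1$ and $X\in B_a$. By \eqref{HF}, $\kappa(B_{b-a}(X))\le1+2L(b)$. Applying \eqref{E2} in these balls and then Young's inequality, we get
\[
L(a)\le C(b-a)^{-n/p}+C\big(1+2L(b)\big)^{1/p}\le\tfrac12L(b)+C(b-a)^{-n/p}.
\]
By Lemma \ref{absorb}, $L(3/4)\le C_0$ for some $C_0=C_0(n,p)\ge1$. In scale invariant form,
\begin{equation}\label{lip}
\|\nabla u\|_{L^\infty(B_{3R/4})}\le C_0\,\mathcal M(B_R).
\end{equation}
This settles the case $\alpha=0$. From now on $\alpha>0$, and constants may also depend on $\beta$.

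\medskip
\noindent\emph{Step 2: decay at a point.}
We claim that for each $X_0\in B_{1/2}$ there is a vector $\zeta(X_0)$ such that
\begin{equation}\label{point}
\fint_{B_r(X_0)}|\nabla u-\zeta(X_0)|\le Cr^\alpha,\qquad0<r\le1/4 .
\end{equation}
Take $\delta_0$ from Proposition \ref{eps}, and $\rho,\eps$ from Lemma \ref{alt} with $\delta=\delta_0$. Let $\eps_2=\eps_2(n,p,\beta)\in(0,1)$ be a small constant, to be chosen. We rescale $B_{1/4}(X_0)$ to $B_1$ with $M=C_0/\eps_2$, and keep the names $u,\Lambda,K$. Then
\[
\|\nabla u\|_{L^\infty(B_1)}\le1,\qquad\Lambda^{\frac1{p-\gamma}}+K^{\frac1{p-1}}\le\eps_2 ,
\]
and hence $\Lambda,K\le\eps_2^{p-1}$. Consider $u_j(Y)=\rho^{-j(1+\alpha)}u(\rho^jY)$. Its constants in \eqref{HF} and \eqref{Hf} are
\[
\Lambda\rho^{j(\gamma-\alpha(p-\gamma))}\le\Lambda,\qquad K\rho^{j(\mu-\alpha(p-1))}\le K ,
\]
because $\alpha\le\gamma/(p-\gamma)$ and $\alpha\le\mu/(p-1)$.

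Suppose that $j=0$, or that $u_0,\dots,u_{j-1}$ all satisfy (i) of Lemma \ref{alt}. Since $\alpha\le\beta$, we have $\fint_{B_1}|\nabla u_i|^p\le1$ for all $i\le j$. Moreover,
\begin{equation}\label{Lj}
\|\nabla u_j\|_{L^\infty(B_1)}\le L_0:=2C_0/\rho .
\end{equation}
This is clear for $j=0$, and for $j\ge1$ it follows from \eqref{lip} applied to $u_{j-1}$. Since $\alpha\le\min\{\gamma,\mu\}$, the data of $u_j$ therefore satisfy
\begin{equation}\label{data}
\kappa(B_r)\le2L_0\,\eps_2^{p-1}r^\alpha,\qquad\|f\|_{L^{n,1}(B_r)}\le\eps_2^{p-1}r^\alpha,\qquad0<r\le1 .
\end{equation}
For $\eps_2$ small this gives $\mathfrak m(B_1)\le\eps$, so Lemma \ref{alt} applies to $u_j$.

If (i) holds for every $j$, then \eqref{Lj} gives $|\nabla u|\le Cr^\alpha$ a.e.\ in $B_r$ for $r\le1$. The claim then holds with $\zeta(X_0)=0$.

Otherwise let $u_J$ be the first function for which (i) fails, and let $\xi$ and $\hat u$ be given by (ii). Since $|\xi|\ge\rho^\beta/2$, it follows from \eqref{data} that $\hat u$ satisfies the hypotheses of Proposition \ref{eps}(b), once $\eps_2$ is small enough. This fixes $\eps_2$. Scaling back and using $|\xi|\le C_2$, we find a vector $\zeta$ with
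\[
|\zeta|\le C\rho^{J\alpha},\qquad\fint_{B_r}|\nabla u-\zeta|\le Cr^\alpha\quad\text{for }0<r\le\rho^{J+1}.
\]
If instead $\rho^{j+1}<r\le\rho^j$ with $0\le j\le J$, then \eqref{Lj} gives $|\nabla u|+|\zeta|\le C\rho^{j\alpha}\le Cr^\alpha$ a.e.\ in $B_r$. Undoing the first rescaling proves \eqref{point}.

\medskip
\noindent\emph{Step 3: conclusion.}
By \eqref{point}, $\zeta=\nabla u$ at Lebesgue points. Let $X,Y\in B_{1/2}$ with $0<r=|X-Y|\le1/8$. Since $B_r(Y)\subset B_{2r}(X)$,
\[
|\zeta(X)-\zeta(Y)|\le2^n\fint_{B_{2r}(X)}|\nabla u-\zeta(X)|+\fint_{B_r(Y)}|\nabla u-\zeta(Y)|\le Cr^\alpha .
\]
Pairs at larger distance are controlled by Step 1. None of the constants depends on $\gamma$ or $\mu$. \qed

\section{Gradient bounds without minimality}\label{S6}

The proof of Theorem \ref{T3} uses a differential inequality for Modica's function in which $F'$ does not appear. It comes from a classical divergence identity for the unit normal to the level sets.

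\medskip
\noindent\textit{Proof of Theorem \ref{T3}.}
By scaling we may assume that $R=1$ and that the bracket in \eqref{E3} equals $1$. We may also assume $0\le F\le\kappa\le1$ on $I(B_1)$.

By convexity, $u$ is a local minimizer of \eqref{J} with zero potential and source $F'(u)+f\in L^q_{\rm loc}$. Hence $u\in C^1$ by Theorem \ref{T2}. In the open set $\mathcal O=\{\nabla u\ne0\}$ the equation is locally uniformly elliptic, with right-hand side in $L^2_{\rm loc}$. Difference quotients then give $u\in W^{2,2}_{\rm loc}(\mathcal O)$. Set
\[
w=|\nabla u|,\qquad Q=(p-1)w^p-F(u),\qquad g=fw,
\]
and in $\mathcal O$ let $\nu=\nabla u/w$ and $P=\mathrm{Id}-\nu\otimes\nu$. We have $\nabla Q=p(p-1)w^{p-1}\nabla w-F'(u)w\,\nu$, and the equation reads $p\dv(w^{p-1}\nu)=F'(u)+f$. Therefore, a.e.\ in $\mathcal O$,
\begin{equation}\label{geo}
(\nu\cdot\nabla)\nu=\frac{P\nabla w}{w}=\frac{P\nabla Q}{p(p-1)w^p},\qquad\dv\nu=\frac{g-\partial_\nu Q}{p\,w^p}.
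\end{equation}

For every bounded $\phi\in W^{1,2}$ with compact support in $\mathcal O$,
\[
\int\big((\nu\cdot\nabla)\nu-\nu\dv\nu\big)\cdot\nabla\phi=\int\phi\,\big((\dv\nu)^2-\partial_i\nu_j\,\partial_j\nu_i\big).
\]
For an arbitrary smooth field $\nu$ this is an integration by parts, and it extends to bounded $W^{1,2}_{\rm loc}$ fields by mollification. For our field, $\partial_i\nu_j\,\partial_j\nu_i=w^{-2}|P\,\nabla^2u\,P|^2\ge0$. Inserting \eqref{geo}, we obtain for $\phi\ge0$
\begin{equation}\label{sub}
\int\frac1{w^p}\Big(\frac{P\nabla Q}{p-1}+(\partial_\nu Q-g)\,\nu\Big)\cdot\nabla\phi\le\int\frac{(\partial_\nu Q-g)^2}{p\,w^{2p}}\,\phi .
\end{equation}

Let $k\ge1$ and $\eta\in C_c^\infty(B_1)$. On $\{Q\ge k\}\cap\overline B_1$ we have $Q\le(p-1)w^p\le2Q$, so this set is a compact subset of $\mathcal O$. We may thus take $\phi=\eta^2\psi(Q)$, with $\psi(Q)=Q(Q-k)^+$. On $\{Q>k\}$,
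\[
\psi'(Q)=2Q-k\simeq w^p,\qquad\frac{\psi(Q)}{p\,w^p}\le Q-k\le\frac{\psi'(Q)}2 .
\]
Since $(a-g)a-\frac12(a-g)^2=\frac12(a^2-g^2)$, inequality \eqref{sub} gives
\[
\int_{\{Q>k\}}\eta^2\,\frac{\psi'(Q)}{w^p}\Big(\frac{|P\nabla Q|^2}{p-1}+\frac{(\partial_\nu Q)^2-g^2}2\Big)
\le C\int_{\{Q>k\}}|\eta||\nabla\eta|\,(Q-k)\big(|\nabla Q|+|g|\big).
\]
By Young's inequality,
\[
\int_{\{Q>k\}}\eta^2|\nabla Q|^2\le C\int_{\{Q>k\}}\big((Q-k)^2|\nabla\eta|^2+g^2\eta^2\big).
\]
So Lemma \ref{DG} applies to $z=(Q-1)^+$ in every ball contained in $B_1$. Note that $z\le(p-1)w^p\le z+2$. Let $L(r)=\sup_{B_r}w$ and $1/2\le a<b\le1$. Using the balls $B_{b-a}(X)$, $X\in B_a$, we get
\[
L(a)^p\le C\big(1+(b-a)^{-n/2}L(b)^{p/2}+L(b)\big)\le\tfrac12L(b)^p+C(b-a)^{-n},
\]
with $C=C(n,p,q)$. Lemma \ref{absorb} yields $L(1/2)\le C$. \qed

\section{Optimality}\label{S7}

All the examples use the model potential $F_\gamma$ with $\lambda_-=0<\lambda_+$. It is nonnegative and vanishes on $(-\infty,0]$. Hence every bounded negative weak solution of $p\,\Delta_pu=f$ is a local minimizer, since it minimizes $\int|\nabla v|^p+fv$ and $\int F_\gamma(v)$ separately.

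\medskip
\noindent\emph{The bound $\alpha_p$.}
Suppose \eqref{E1} held for $f=0$ with an exponent $\sigma\in(0,1)$. Apply it in interior balls to $Nh-c$, where $h$ is $p$-harmonic and $c$ is large, and let $N\to\infty$. After a covering argument this gives \eqref{pharm}. Thus $\sigma\le\alpha_p$.

\medskip
\noindent\emph{The exponents $\mu/(p-1)$ and $\mu$.}
For $0<m\le1$ consider, near the origin,
\[
u=|X|^{1+\frac m{p-1}}-1\qquad\text{and}\qquad u=X_1+|X|^{1+m}-1 .
\]
Both satisfy $|\Delta_pu|\le C|X|^{m-1}$. So their sources obey \eqref{Hf} with $\mu=m$, and lie in $L^q$ when $m>1-n/q$. Their gradients are not H\"older continuous with any exponent in $(0,1]$ larger than $m/(p-1)$ and $m$, respectively.

\medskip
\noindent\emph{The exponents $\gamma/(p-\gamma)$ and $\gamma$.}
Let $f=0$, and let $y$ solve $y'=\big(c+F_\gamma(y)/(p-1)\big)^{1/p}$ with $y(0)=0$. For $u=y(X_n)$ and $e=e_n$ we have $D(\nabla u,Z(u))=0$ a.e. Hence $u$ is a local minimizer, by Lemma \ref{cal}. For $c=0$ we may take for $y$ a positive multiple of $(\tau^+)^{p/(p-\gamma)}$, whose derivative is a multiple of $(\tau^+)^{\gamma/(p-\gamma)}$. For $c=1$ we have $y'=1$ on $\{\tau<0\}$, while $y'(\tau)-1$ is comparable to $\tau^\gamma$ as $\tau\to0^+$. When $\gamma=0$ these minimizers are not $C^1$.

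\medskip
\noindent\emph{The space $L^{n,1}$.}
Let $\ell=\log(1/|X|)$ and $u=X_1\ell^a-1$ near the origin, with $a>0$. Then $|\nabla u|$ is comparable to $\ell^a$, and $|\nabla^2u|\le C\ell^{a-1}/|X|$. Hence $|\Delta_pu|\le C\ell^{a(p-1)-1}/|X|$. Given $b>1$, this belongs to $L^{n,b}$ as soon as $b\,(1-a(p-1))>1$, which is true for small $a$. So $u$ is a local minimizer with source in $L^{n,b}$ and unbounded gradient.

\end{document}
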